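\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The M{\o}ller--Plesset connection at large coupling]
{The large coupling expansion of the M{\o}ller--Plesset adiabatic connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


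\begin{abstract}
We consider the M{\o}ller--Plesset adiabatic connection of an atom or a molecule with at least two electrons as the coupling constant $\lam$ tends to infinity.
We determine the exact coefficient of $\lam^{-1/2}$ in its integrand, for which only variational estimates were available.
It is given by the ground-state energy of a system of coupled oscillators with exchange, minimized over the wells of a classical electrostatic energy.
The wells may be degenerate.
We evaluate the known variational estimate in closed form and prove that it is never attained.
When the selected wells are nondegenerate, we also determine the coefficient of $\lam^{-3/4}$, which is nonzero exactly when a selected well has an electron on a nucleus.
Last, we show that the ground states concentrate on the selected wells.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the behavior at large coupling of the family of Hamiltonians that underlies M{\o}ller--Plesset perturbation theory \cite{MP}.

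Fix distinct nuclei $R_1,\ldots,R_m\in\R^3$ with charges $Z_1,\ldots,Z_m>0$, and put $v(x)=-\sum_kZ_k/|x-R_k|$.
We write $Z(x)=Z_k$ if $x=R_k$, and $Z(x)=0$ if $x$ is not a nucleus.
\textit{Throughout}, $N\ge2$, and $\phi_1,\ldots,\phi_N\in H^2(\R^3;\C^2)$ are orthonormal solutions of the Hartree--Fock equations
\begin{equation}\label{eq:HF}
    \left(-\tfrac12\Delta+v+J-K\right)\phi_a=\epsilon_a\phi_a
    \qquad\text{in }\R^3.
\end{equation}
Here, with $^*$ denoting the conjugate transpose,
\begin{gather*}
    \Gamma(x):=\sum_{a=1}^N\phi_a(x)\phi_a(x)^*,\qquad
    \rho:=\tr\Gamma,\qquad J:=\rho*\frac1{|x|},\\
    (Kf)(x):=\sum_{a=1}^N\phi_a(x)\int_{\R^3}\frac{\phi_a(y)^*f(y)}{|x-y|}\,dy.
\end{gather*}
Such solutions exist, for instance, if $N<1+\sum_kZ_k$; see \cite{LS}.
The operators $J$ and $K$ are bounded and nonnegative.
Let $n(x)$ be the smallest eigenvalue of the $2\times2$ matrix $\Gamma(x)$.
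For a closed shell, in which each spatial orbital is occupied with both spins, $n=\rho/2$.

For $X=(x_1,\ldots,x_N)\in\R^{3N}$, set
\[
    U(X):=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{i=1}^NJ(x_i).
\]
The {\it M{\o}ller--Plesset adiabatic connection} is the family
\begin{equation}\label{eq:H}
    H_\lam:=\sum_{i=1}^N\left(-\tfrac12\Delta+v+J-K\right)_i
    +\lam\Bigl(U+\sum_{i=1}^NK_i\Bigr),
\end{equation}
acting on the antisymmetric subspace of $L^2(\R^{3N};(\C^2)^{\otimes N})$.
It joins the Fock Hamiltonian $H_0$ to the physical Hamiltonian $H_1$.
Let $E_\lam$ be the bottom of its spectrum.
For large $\lam$ this is an eigenvalue (see Section~\ref{sec:upper}).
We let $\Psi_\lam$ be any normalized ground state and define
\[
    W_\lam:=\Bigl\la\Psi_\lam,\Bigl(U+\sum_{i=1}^NK_i\Bigr)\Psi_\lam\Bigr\ra.
\]
Then $W_\lam=dE_\lam/d\lam$ wherever the derivative exists.
Up to an explicit additive constant, the integral of $dE_\lam/d\lam$ over $[0,1]$ is the correlation energy, and its Taylor series at $0$ yields the M{\o}ller--Plesset series.
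Approximations of the correlation energy are built by interpolating between $\lam=0$ and $\lam=\infty$; see \cite{DFDGV}.
One therefore wants to know the coefficients in the expansion
\begin{equation}\label{eq:expected}
    W_\lam=W_\infty+W_{1/2}\,\lam^{-1/2}+W_{3/4}\,\lam^{-3/4}+\cdots
    \qquad\text{as }\lam\to\infty,
\end{equation}
which was proposed in \cite{SGVFG, D20}.

The function $U$ is the energy of $N$ point charges in a background of density $\rho$ and opposite sign.
Let
\[
    U_*:=\min U,\qquad \cM:=\{U=U_*\}.
\]
We call the points of $\cM$ the {\it wells}.
The set $\cM$ is nonempty and compact, and $U$ is $C^2$ near it; see Appendix~\ref{app:standard}.
For $X\in\cM$, put
\[
    A_X:=D^2U(X)\ge0,\qquad c_i=c_i(X):=4\pi n(x_i).
\]
Write $Y=(y_1,\ldots,y_N)$ and $p_i=-\mathrm i\nabla_{y_i}$.
On $\Sigma:=\{f\in H^1(\R^{3N}):|Y|f\in L^2\}$, define
\begin{equation}\label{eq:qX}
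    q_X[f]:=\frac12\int_{\R^{3N}}\bigl(|\nabla f|^2+Y\cdot A_XY\,|f|^2\bigr)\,dY
    +\sum_{i=1}^Nc_i\bigl\||p_i|^{-1}f\bigr\|^2.
\end{equation}
Norms without a subscript are $L^2$ norms, and the last sum is finite by Hardy's inequality \eqref{eq:hardy}.
Set
\[
    \kappa(X):=\inf_{f\in\Sigma,\ \|f\|=1}q_X[f],\qquad
    \kappa_*:=\inf_{\cM}\kappa,\qquad
    \cM_*:=\{X\in\cM:\kappa(X)=\kappa_*\}.
\]

Our main theorem identifies $W_{1/2}$ for every atom and molecule.

\begin{thm}\label{thm:main}
The function $\kappa$ is continuous on $\cM$, and, as $\lam\to\infty$,
\begin{align*}
    E_\lam&=U_*\lam+\kappa_*\lam^{1/2}+o(\lam^{1/2}),\\
    W_\lam&=U_*+\frac{\kappa_*}2\lam^{-1/2}+o(\lam^{-1/2}).
\end{align*}
\end{thm}

\begin{rem}
The form \eqref{eq:qX} arises as follows.
If the $i$th electron is placed at $x_i+\lam^{-1/4}y_i$, then the kinetic energy and $\lam(U-U_*)$ are both of order $\lam^{1/2}$.
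On this length scale the orbitals are almost constant, so that
\[
    \lam K_i\simeq\lam^{1/2}\,4\pi\Gamma(x_i)|p_i|^{-2}.
\]
Thus exchange enters at the same order, and the best choice of spin replaces $\Gamma(x_i)$ by $n(x_i)$.

Nothing is assumed about the number or the degeneracy of the wells.
This is needed for atoms: if $\rho$ is radial, then $\cM$ is invariant under rotations and every $A_X$ is singular.
The proof of Theorem~\ref{thm:main} uses only that the $\phi_a$ are orthonormal, bounded and locally Lipschitz, so it also covers orbitals computed in a Gaussian or Slater basis.
\end{rem}

Seidl, Giarrusso, Vuckovic, Fabiano and Gori-Giorgi \cite{SGVFG} found the leading term $W_\infty=U_*$ and the length scale $\lam^{-1/4}$.
They conjectured that the next coefficient is the sum of $\frac14\tr A_X^{1/2}$ and an exchange contribution, which they left undetermined \cite[Eqs.~(33)--(35)]{SGVFG}.
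Daas et al.\ \cite{D20} derived all three terms of \eqref{eq:expected} for the hydrogen atom by a formal expansion, which contains the radial one-electron version of \eqref{eq:qX}.
For closed shells, they used products of one-electron states to obtain the variational estimate
\begin{equation}\label{eq:daas}
    W_{1/2}\approx2.8687\sum_{i=1}^N\rho(x_i)^{1/2},\qquad X\in\cM,
\end{equation}
and a similar estimate for $W_{3/4}$.
Formula \eqref{eq:daas} is the basis of a gradient expansion in \cite{D22}, where it is stressed that it is only an estimate.
Variational estimates for open shells, under a constraint on the spin that we do not impose, are given in \cite{D24}.
To our knowledge, neither the existence nor the value of $W_{1/2}$ had been established for any system with $N\ge2$.

For Schr\"odinger operators without exchange, the harmonic approximation is classical; see \cite{Simon, HS}, and \cite{Melin} for lower bounds at degenerate minima.
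For the corresponding question along the density-fixed adiabatic connection, where $K$ is absent, see \cite{GVS, CDS}.
The difficulty in \eqref{eq:H} is that $|p_i|^{-2}$ is nonlocal and singular.
It couples distant regions, and the ground state of \eqref{eq:qX} cannot be expected to decay exponentially.

\medskip

The next result compares $\kappa$ with \eqref{eq:daas}.

\begin{thm}\label{thm:bounds}
For every $X\in\cM$,
\begin{equation}\label{eq:kappa-lower}
    \kappa(X)^2\ge\Bigl(\frac12\tr A_X^{1/2}\Bigr)^2+\Bigl(\sum_{i=1}^N\sqrt{8\pi n(x_i)}\Bigr)^2
\end{equation}
and
\begin{equation}\label{eq:kappa-upper}
    \kappa(X)<\sqrt{\frac\pi3}\,\sum_{i=1}^N\Bigl(2\sqrt{\rho(x_i)}+\sqrt{\rho(x_i)+24\,n(x_i)}\Bigr).
\end{equation}
In particular, for a closed shell and $X\in\cM_*$,
\[
    \sqrt\pi\,\sum_{i=1}^N\rho(x_i)^{1/2}<W_{1/2}<
    \sqrt{\frac\pi3}\Bigl(1+\frac{\sqrt{13}}2\Bigr)\sum_{i=1}^N\rho(x_i)^{1/2}.
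\]
\end{thm}

The last constant equals $2.86815\ldots$ and is the exact value of the numerical constant in \eqref{eq:daas}; see Remark~\ref{rem:closed-form}.
Hence \eqref{eq:daas} strictly overestimates $W_{1/2}$ for every closed-shell system.

\medskip

We turn to the third term.
Assume that
\begin{equation}\label{eq:nondeg}
    A_X>0\qquad\text{for all }X\in\cM_*.
\end{equation}
Then $\cM_*$ is finite.
For $X\in\cM_*$, the form $q_X$ has a real normalized minimizer $u_X$, unique up to sign.
Define
\begin{multline}\label{eq:b}
    b(X):=\sum_{i=1}^NZ(x_i)\int_{\R^{3N}}
    \Bigl\{\Bigl(\frac1{|y_i|}+\frac{2\pi}3\rho(x_i)|y_i|^3\Bigr)u_X^2\\
    +2c_i|y_i|\,u_X\,\bigl(|p_i|^{-2}u_X\bigr)\Bigr\}\,dY,
\end{multline}
where the last term is omitted if $c_i=0$, and let $b_*:=\max_{\cM_*}b$.

\begin{thm}\label{thm:third}
Assume \eqref{eq:nondeg}.
Then the integrals in \eqref{eq:b} converge absolutely, and
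\begin{align*}
    E_\lam&=U_*\lam+\kappa_*\lam^{1/2}-b_*\lam^{1/4}+o(\lam^{1/4}),\\
    W_\lam&=U_*+\frac{\kappa_*}2\lam^{-1/2}-\frac{b_*}4\lam^{-3/4}+o(\lam^{-3/4}).
\end{align*}
Moreover, $b(X)>0$ if some $x_i$ is a nucleus, and $b(X)=0$ otherwise.
\end{thm}

\begin{rem}
The three terms in \eqref{eq:b} come from the nuclear attraction, the cusp of $\rho$ and the cusp of the orbitals.
These three mechanisms were identified in \cite{D20}.
Condition \eqref{eq:nondeg} fails when $\rho$ is radial.
For such atoms we prove the first two terms of \eqref{eq:expected}, but not the third.
\end{rem}

The same quantities decide where the electrons go.

\begin{thm}\label{thm:measure}
As $\lam\to\infty$, the probability measures $|\Psi_\lam(X)|^2\,dX$ are tight, and each of their limit points is supported in $\cM_*$.
Under \eqref{eq:nondeg}, each limit point is supported in $\{X\in\cM_*:b(X)=b_*\}$.
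\end{thm}

In particular, if $\cM_*$ consists of a single configuration up to relabeling, then the one-electron density of $\Psi_\lam$ converges weakly to $\sum_i\delta_{x_i}$.

\subsection*{Organization of the paper}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:bounds} that of Theorem~\ref{thm:bounds}.
Theorems~\ref{thm:third} and~\ref{thm:measure} are proved in Sections~\ref{sec:third} and~\ref{sec:measure}.
Appendix~\ref{app:standard} collects some standard inequalities and the facts we need about the orbitals and the wells.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For an operator or a form $Q$, we write $Q(f,g)$ for the sesquilinear form, antilinear in $f$, and $Q[f]=Q(f,f)$.
Put $h:=\lam^{-1/4}$ and make the unitary change of variables $X=hY$.
Then $\lam^{-1/2}(H_\lam-\lam U_*)$ becomes
\begin{equation}\label{eq:rescaled}
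    \cH_h=Q_h+h^2\sum_{i=1}^Nv(hy_i)+O(h^2),\qquad
    Q_h:=T+U_h+\sum_{i=1}^N\cK_i,
\end{equation}
where $O(h^2)$ is meant in operator norm, and
\begin{gather*}
    T:=-\tfrac12\Delta_Y,\qquad U_h(Y):=h^{-2}\bigl(U(hY)-U_*\bigr),\\
    \cK_i:=4\pi\sum_{a=1}^N\phi_a(hy_i)|p_i|^{-2}\phi_a(hy_i)^*.
\end{gather*}
In $\cK_i$, the orbitals act on the $i$th spin.
We regard these forms as defined on all of $H^1(\R^{3N};(\C^2)^{\otimes N})$, without any symmetry.
Every term of $Q_h$ is nonnegative.
With $\|\Phi\|_h^2:=Q_h[\Phi]+\|\Phi\|^2$, Hardy's inequality gives
\begin{equation}\label{eq:H-Q}
    |(\cH_h-Q_h)(\Phi,\Phi')|\le Ch\|\Phi\|_h\|\Phi'\|.
\end{equation}
The bottom of the spectrum of $\cH_h$ on antisymmetric functions is
\[
    e_h:=\lam^{-1/2}(E_\lam-\lam U_*).
\]
For $X\in\cM$, the space of optimal spin states is
\[
    S_X:=\bigotimes_{i=1}^N\ker\bigl(\Gamma(x_i)-n(x_i)\bigr).
\]

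\subsection{Upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
We have $\limsup_{h\to0}e_h\le\kappa_*$.
\end{prop}

We first observe that antisymmetry costs nothing near a well.

\begin{lem}\label{lem:antisym}
Let $X\in\cM$ and $d<\frac12\min_{i\ne j}|x_i-x_j|$.
If $\Phi\in H^1$ is supported in $\{|hY-X|\le d\}$, then $\cH_h[\Phi]\ge e_h\|\Phi\|^2$.
\end{lem}

\begin{proof}
For a permutation $\pi$, let $\Phi^\pi$ be obtained from $\Phi$ by permuting positions and spins.
If $\pi\ne\pi'$, there are at least two indices $j$ for which the supports of $\Phi^\pi$ and $\Phi^{\pi'}$ have disjoint projections on the variable $y_j$.
Each term of $\cH_h$ is nonlocal in at most one variable.
Hence $\cH_h(\Phi^\pi,\Phi^{\pi'})=\la\Phi^\pi,\Phi^{\pi'}\ra=0$.
The antisymmetric function $(N!)^{-1/2}\sum_\pi(\operatorname{sgn}\pi)\Phi^\pi$ therefore has the same norm and energy as $\Phi$.
\end{proof}

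\begin{proof}[Proof of Proposition~{\rm\ref{prop:upper}}]
Take $X\in\cM$, a unit vector $\sigma\in S_X$, and a normalized $f\in C_c^\infty(\R^{3N})$.
Let $\Phi(Y)=f(Y-X/h)\sigma$.
We have $U_h(X/h+Y)\to\frac12Y\cdot A_XY$ locally uniformly.
By \eqref{eq:hardy},
\[
    \bigl\||p_i|^{-1}\bigl(\phi_a(x_i+hy_i)-\phi_a(x_i)\bigr)^*f\sigma\bigr\|\longrightarrow0,
\]
so $\cK_i[\Phi]\to c_i\||p_i|^{-1}f\|^2$.
Together with \eqref{eq:H-Q}, this gives $\cH_h[\Phi]\to q_X[f]$.
Lemma~\ref{lem:antisym} yields $\limsup e_h\le q_X[f]$.
Since $q_X$ is continuous on $\Sigma$ and $C_c^\infty$ is dense there, the claim follows.
\end{proof}

By \eqref{eq:H-Q}, $\cH_h\ge\frac12(T+U_h)-1$ for small $h$.
By Lemma~\ref{lem:wells}, there is $\delta>0$ such that $U_h\ge\delta h^{-2}$ outside a bounded set.
The min--max principle then places the essential spectrum of $\cH_h$ in $[\frac12\delta h^{-2}-1,\infty)$.
Thus $E_\lam$ is an eigenvalue for large $\lam$.

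\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $\theta\in C(\R^{3N})$ be bounded, with $\theta\le\kappa$ on $\cM$.
Then, as $h\to0$ and uniformly over normalized $\Phi\in H^1$,
\[
    Q_h[\Phi]\ge\int_{\R^{3N}}\theta(hY)|\Phi|^2\,dY-o(1).
\]
\end{prop}

We localize by the sliding method of Conlon, Lieb and Yau \cite{CLY}.
Fix a real radial $\chi\in C_c^\infty(B(0,1))$ on $\R^3$ with $\|\chi\|=1$.
With the unitary Fourier transform, $g:=|\widehat\chi|^2$ is an even probability density in the Schwartz class.
For $L\ge1$ and $\xi\in\R^{3N}$, set
\[
    g_L(p):=L^3g(Lp),\qquad
    \chi_\xi(Y):=\prod_{i=1}^NL^{-3/2}\chi\Bigl(\frac{y_i-\xi_i}L\Bigr).
\]
Then $\int\chi_\xi^2\,d\xi=1$.
For every measurable $F\ge0$ on $\R^3$, Plancherel's theorem in $\xi$ gives
\begin{equation}\label{eq:sliding}
    \int\chi_\xi F(p_i)\chi_\xi\,d\xi=(g_L*F)(p_i),
    \qquad
    \int\chi_\xi T\chi_\xi\,d\xi=T+C_1L^{-2},
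\end{equation}
with $C_1=\frac N2\|\nabla\chi\|^2$.
The first inequality below is of the kind used in \cite{CLY}.
It says that the Coulomb kernel can be localized at no cost once it is screened.

\begin{lem}\label{lem:symbols}
There are $\mu\ge1$ and $C>0$ such that, for all $L\ge1$, the function $G_L(p):=(|p|^2+\mu^2L^{-2})^{-1}$ satisfies
\[
    g_L*G_L\le|p|^{-2},\qquad
    g_L*|p|^{-2}\le G_L+CL^{-1/2}|p|^{-5/2}.
\]
\end{lem}

\begin{proof}
By scaling, we may take $L=1$.
For $\mu\ge1$ we have $|D^2G_1|\le CG_1^2$ and $G_1(p+p')\le2(1+|p'|^2)G_1(p)$.
As $g$ is even, Taylor's formula gives $g*G_1\le G_1+C_0G_1^2$, with $C_0$ independent of $\mu$.
On the other hand, $|p|^{-2}\ge G_1+\mu^2G_1^2$.
The choice $\mu^2=\max\{1,C_0\}$ proves the first inequality.

Next, $|p|^{-2}-G_1\le\min\{|p|^{-2},\mu^2|p|^{-4}\}\le C|p|^{-5/2}$, and $g*|p|^{-5/2}\le C|p|^{-5/2}$.
Therefore
\[
    g*|p|^{-2}\le g*G_1+C|p|^{-5/2}\le|p|^{-2}+C|p|^{-5/2}\le G_1+C|p|^{-5/2}.\qedhere
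\]
\end{proof}

To remove the screening, we use that \eqref{eq:qX} is a Schr\"odinger form in the momentum variable $P=(p_1,\ldots,p_N)$.
For a $3N\times3N$ matrix $A$, let $A_{ij}$ denote its $3\times3$ blocks, and write $|\nabla w|_A^2=\nabla\overline w\cdot A\nabla w$.

\begin{lem}\label{lem:weighted}
Let $A>0$ be symmetric, let $V\ge0$ be measurable, and let $F\in L^2(\R^{3N})$.
Suppose that $w\in H^1$, $V^{1/2}w\in L^2$, and
\[
    -\tfrac12\Div(A\nabla w)+Vw=F
\]
in the sense of forms.
Put $r_i:=|A_{ii}^{-1/2}p_i|$.
Then, for $0<s\le1$ and an absolute constant $C$,
\[
    \int_{\R^{3N}}\Bigl(\frac{1-s^2}{8r_i^2}+V\Bigr)r_i^{-s}|w|^2\,dP\le C\bigl(\|w\|^2+\|F\|^2\bigr).
\]
\end{lem}

\begin{proof}
In the variable $A^{-1/2}P$, the function $r_i$ is the distance to a subspace of codimension three.
Hence $|\nabla r_i|_A=1$, and Hardy's inequality reads $\int|\nabla\psi|_A^2\ge\frac14\int r_i^{-2}|\psi|^2$.
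For a real bounded Lipschitz function $\omega$, testing the equation with $\omega^2w$ gives
\begin{equation}\label{eq:weighted-identity}
    \frac12\int|\nabla(\omega w)|_A^2+\int V\omega^2|w|^2
    =\frac12\int|\nabla\omega|_A^2|w|^2+\re\int\omega^2\overline wF.
\end{equation}
The choice $\omega=1$ shows that $\|r_i^{-1}w\|^2\le8\|w\|\|F\|$.
Now take $\omega=(r_i+\ep)^{-s/2}$, for which $|\nabla\omega|_A^2\le s^2\omega^2/(4r_i^2)$.
We obtain
\[
    \int\Bigl(\frac{1-s^2}{8r_i^2}+V\Bigr)\omega^2|w|^2
    \le\|r_i^{-s}w\|\|F\|\le\bigl(\|w\|+\|r_i^{-1}w\|\bigr)\|F\|.
\]
Let $\ep\downarrow0$.
\end{proof}

Let $q_X^L$, $\kappa^L(X)$, $\cK_i^L$ and $Q_h^L$ be defined like $q_X$, $\kappa(X)$, $\cK_i$ and $Q_h$, with $G_L(p_i)$ in place of $|p_i|^{-2}$.
Clearly $\kappa^L\le\kappa\le C$ on $\cM$.

\begin{lem}\label{lem:screening}
There is $C_2>0$ such that $\kappa\le\kappa^L+C_2L^{-1/2}$ on $\cM$ for all $L\ge1$.
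Moreover, $\kappa$ is continuous on $\cM$.
\end{lem}

\begin{proof}
Fix $X\in\cM$ and $L\ge1$.
For $0<\delta\le1$, the form $q_X^L[f]+\frac\delta2\||Y|f\|^2$ has a normalized minimizer $f$, because $\Sigma$ embeds compactly in $L^2$.
Choose $\delta$ so small that the minimum is at most $\kappa^L(X)+L^{-1/2}$.
Lemma~\ref{lem:weighted} applies to $w=\widehat f$, with $A=A_X+\delta I$ and $\|F\|\le C$.
By Lemma~\ref{lem:wells} and the compactness of $\cM$, the blocks $A_{ii}$ are bounded and uniformly positive definite.
Taking $s=1/2$, we get
\[
    \int|p_i|^{-5/2}|\widehat f|^2\,dP\le C,
\]
with $C$ independent of $X$, $L$ and $\delta$.
By \eqref{eq:sliding} and Lemma~\ref{lem:symbols},
\[
    \int q_X[\chi_\xi f]\,d\xi\le\kappa^L(X)+C_2L^{-1/2},\qquad\int\|\chi_\xi f\|^2\,d\xi=1.
\]
So for some $\xi$, the function $f_1=\chi_\xi f/\|\chi_\xi f\|$ satisfies $q_X[f_1]\le\kappa^L(X)+C_2L^{-1/2}$.
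This proves the first claim.

Translate $f_1$ so that $\int Y|f_1|^2\,dY=0$.
This does not increase $q_X[f_1]$, and $f_1$ is now supported in $\{|Y|\le2\sqrt NL\}$.
Testing $q_{X'}$ with $f_1$ and using \eqref{eq:hardy}, we find for all $X'\in\cM$ that
\[
    \kappa(X')\le\kappa(X)+C_2L^{-1/2}+CL^2\Bigl(|A_{X'}-A_X|+\sum_i|n(x_i')-n(x_i)|\Bigr).
\]
The roles of $X$ and $X'$ can be exchanged, and $L$ is arbitrary.
Hence $\kappa$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:lower}}]
Fix $L\ge1$.
Since $\chi_\xi$ commutes with $U_h$ and with multiplication by the orbitals, \eqref{eq:sliding} and Lemma~\ref{lem:symbols} give
\begin{equation}\label{eq:localized}
    Q_h[\Phi]+C_1L^{-2}\ge\int Q_h^L[\chi_\xi\Phi]\,d\xi.
\end{equation}
We claim that if $h_k\to0$ and $\Phi_k\in H^1$ are normalized, with supports of diameter at most $2\sqrt NL$, then
\begin{equation}\label{eq:claim}
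    \liminf_{k\to\infty}\Bigl(Q_{h_k}^L[\Phi_k]-\int\theta(h_kY)|\Phi_k|^2\,dY\Bigr)\ge-C_2L^{-1/2}.
\end{equation}

We may assume that the lower limit is a finite limit, and we pass to subsequences freely.
There are points $Y_k\in\operatorname{supp}\Phi_k$ with $U_{h_k}(Y_k)\le C$.
By Lemma~\ref{lem:wells}, $h_kY_k\to X\in\cM$.
Taylor's formula gives, locally uniformly in $Y$,
\[
    0\le U_{h_k}(Y_k+Y)=U_{h_k}(Y_k)+\nabla U_{h_k}(Y_k)\cdot Y+\tfrac12Y\cdot A_XY+o(1).
\]
This forces $\nabla U_{h_k}(Y_k)$ to be bounded.
Hence $U_{h_k}(Y_k+\cdot)$ converges locally uniformly to a nonnegative quadratic polynomial with Hessian $A_X$.
Such a polynomial is at least $\frac12(Y-Y_0)\cdot A_X(Y-Y_0)$, where $Y_0$ is one of its minimum points.

Next, $G_L$ is bounded, and $\phi_a(h_ky_i)\to\phi_a(x_i)$ uniformly on $\operatorname{supp}\Phi_k$.
Therefore
\[
    \cK_i^L[\Phi_k]=4\pi\la\Phi_k,\Gamma(x_i)G_L(p_i)\Phi_k\ra+o(1)
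    \ge c_i\la\Phi_k,G_L(p_i)\Phi_k\ra+o(1).
\]
Applying the definition of $\kappa^L(X)$ to each spin component of $\Phi_k(Y_k+Y_0+\cdot)$, we obtain $Q_{h_k}^L[\Phi_k]\ge\kappa^L(X)-o(1)$.
The integral in \eqref{eq:claim} tends to $\theta(X)\le\kappa(X)$.
So \eqref{eq:claim} follows from Lemma~\ref{lem:screening}.

Consequently, for all small $h$, all $\xi$ and all $\Phi$,
\[
    Q_h^L[\chi_\xi\Phi]\ge\int\bigl(\theta(hY)-2C_2L^{-1/2}\bigr)|\chi_\xi\Phi|^2\,dY.
\]
Insert this in \eqref{eq:localized}, and recall that $L$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Proposition~\ref{prop:lower} with $\theta\equiv\kappa_*$, estimate \eqref{eq:H-Q} and Proposition~\ref{prop:upper} give $e_h\to\kappa_*$.
This is the expansion of $E_\lam$.
For $t>0$, testing $H_{t\lam}$ with $\Psi_\lam$ gives $E_{t\lam}\le E_\lam+(t-1)\lam W_\lam$.
Hence
\[
    (t-1)\lam^{1/2}(W_\lam-U_*)\ge(\sqrt t-1)\kappa_*+o(1).
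\]
Divide by $|t-1|$, let $\lam\to\infty$, and then let $t\to1$ from either side.
\end{proof}

We record one more consequence of Proposition~\ref{prop:lower}.

\begin{cor}\label{cor:concentration}
Let $\Phi_h$ be normalized, with $\limsup Q_h[\Phi_h]\le\kappa_*$ along a sequence $h\to0$.
Let $\nu_h$ be the image of $|\Phi_h|^2\,dY$ under $Y\mapsto hY$.
Then $\{\nu_h\}$ is tight, and its limit points are supported in $\cM_*$.
\end{cor}

\begin{proof}
We have $\int(U-U_*)\,d\nu_h\le Ch^2$.
By Lemma~\ref{lem:wells}, $\{\nu_h\}$ is tight and every limit point $\nu$ is supported in $\cM$.
Taking for $\theta$ a bounded continuous extension of $\kappa$, we get $\int\kappa\,d\nu\le\kappa_*$.
\end{proof}

\section{Comparison with product states}\label{sec:bounds}

\begin{proof}[Proof of Theorem {\rm\ref{thm:bounds}}]
Fix $X\in\cM$ and write $A=A_X$.
For $0<t<1$,
\[
    tT+\tfrac12Y\cdot AY\ge\tfrac{\sqrt t}2\tr A^{1/2},\qquad
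    \tfrac{1-t}2|p_i|^2+c_i|p_i|^{-2}\ge\sqrt{2(1-t)c_i}.
\]
Adding these inequalities and optimizing in $t$ gives \eqref{eq:kappa-lower}.

For the upper bound we work with $w=\widehat f$, in terms of which
\[
    q_X[f]=\int_{\R^{3N}}\Bigl\{\frac12|\nabla w|_A^2+\sum_{i=1}^N\Bigl(\frac{|p_i|^2}2+\frac{c_i}{|p_i|^2}\Bigr)|w|^2\Bigr\}\,dP.
\]
By Lemma~\ref{lem:wells}, $\tr A_{ii}=4\pi\rho(x_i)>0$.
Define $\omega_i>0$ and $\ell_i\ge0$ by
\[
    \omega_i^2=\frac{4\pi}3\rho(x_i),\qquad
    \ell_i(\ell_i+1)=\frac{2c_i}{\omega_i^2}=\frac{6n(x_i)}{\rho(x_i)}.
\]
Let $w_i(p)$ be the positive normalized multiple of $|p|^{\ell_i}e^{-|p|^2/(2\omega_i)}$.
For $p\ne0$, differentiation gives
\begin{equation}\label{eq:radial}
    -\frac{\omega_i^2}2\Delta w_i+\Bigl(\frac{|p|^2}2+\frac{c_i}{|p|^2}\Bigr)w_i
    =\omega_i\Bigl(\ell_i+\frac32\Bigr)w_i.
\end{equation}
Take $w(P)=\prod_iw_i(p_i)$, which belongs to $\Sigma$.
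The off-diagonal blocks of $A$ do not contribute to the energy, because $\int w_i\nabla w_i=0$.
As $w_i$ is radial, $\int\nabla w_i\cdot A_{ii}\nabla w_i=\omega_i^2\int|\nabla w_i|^2$.
The energy of $w$ is therefore $\sum_i\omega_i(\ell_i+\frac32)$, which is the right-hand side of \eqref{eq:kappa-upper}.

Suppose that this value equals $\kappa(X)$.
Then $w$ is a minimizer, and it satisfies the Euler--Lagrange equation pointwise where all $p_i\ne0$.
Dividing that equation by $w$, we find functions $F_i$ such that
\[
    \sum_{i<j}\nabla\log w_i(p_i)\cdot A_{ij}\nabla\log w_j(p_j)=\sum_iF_i(p_i).
\]
Differentiation in $p_1$ and $p_2$ gives
\[
    D^2\log w_1(p_1)\,A_{12}\,D^2\log w_2(p_2)=0.
\]
Since $D^2\log w_i\to-I/\omega_i$ at infinity, we conclude that $A_{12}=0$.
This contradicts Lemma~\ref{lem:wells}, so \eqref{eq:kappa-upper} is strict.
The closed-shell bounds follow from $n=\rho/2$, $W_{1/2}=\kappa_*/2$ and $A\ne0$.
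\end{proof}

\begin{rem}\label{rem:closed-form}
The constant in \eqref{eq:daas} is $\sqrt\pi\,\tilde\epsilon_{1/2}(\frac12)$, where $\tilde\epsilon_{1/2}(s)$ is the lowest eigenvalue of $-\frac12\Delta+\frac16|y|^2+s|p|^{-2}$ on $\R^3$.
This eigenvalue was found exactly for $s=1$ in \cite{D20}, and numerically for $\frac12\le s<1$ in \cite{D20, D24}.
A positive eigenfunction is a ground state, so \eqref{eq:radial} with $\omega_i^2=1/3$ and $c_i=s$ gives
\[
    \tilde\epsilon_{1/2}(s)=\frac{2+\sqrt{1+24s}}{2\sqrt3}\qquad\text{for all }s\ge0.
\]
\end{rem}

\section{The nondegenerate case}\label{sec:third}

In this section we assume \eqref{eq:nondeg}.
The compact set $\cM_*$ then consists of isolated points, so it is finite.

\subsection{The local operator}
Let $X\in\cM_*$.
The form $q_X$ is closed on $\Sigma$, and the associated operator $\fh_X$ has compact resolvent.
If $f$ is a ground state, then so is the function with Fourier transform $|\widehat f|$.
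By the strong maximum principle, $|\widehat f|>0$ on the connected set where all $p_i\ne0$.
Hence the lowest eigenvalue $\kappa_*$ is simple.
We choose $u_X$ with $\widehat{u}_X\ge0$.
By uniqueness, $u_X$ is even and real.

Write $\la Y\ra=(1+|Y|^2)^{1/2}$.
The following lemma takes the place of exponential decay.

\begin{lem}\label{lem:decay}
Let $f\in D(\fh_X)$.
Set $\varphi_i^f:=|p_i|^{-2}f$ if $c_i>0$, and $\varphi_i^f:=0$ otherwise.
Then
\[
    \|f\|_{H^2}+\|\la Y\ra^{3/2}f\|+\sum_{i=1}^N\|\la Y\ra^{-1/2}\varphi_i^f\|\le C\bigl(\|f\|+\|\fh_Xf\|\bigr).
\]
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:weighted} with $w=\widehat f$, $F=\widehat{\fh_Xf}$ and $V=\frac12|P|^2+\sum_ic_i|p_i|^{-2}$.
Taking $\omega=\min\{|P|,R\}$ in \eqref{eq:weighted-identity} gives
\[
    \tfrac12\|\omega^2w\|^2\le C\|w\|^2+\|\omega^2w\|\|F\|,
\]
and $R\to\infty$ yields the $H^2$ bound.
If $c_i>0$, the case $s=1$ of the lemma bounds $\||p_i|^{-3/2}f\|$.
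Since $\la Y\ra^{-1/2}|p_i|^{-1/2}$ is bounded (see Appendix~\ref{app:standard}), the bound on $\varphi_i^f$ follows.
Finally,
\begin{equation}\label{eq:local-equation}
    \fh_Xf=Tf+\tfrac12(Y\cdot A_XY)f+\sum_ic_i\varphi_i^f
\end{equation}
in the sense of distributions, and hence almost everywhere.
Multiply by $\la Y\ra^{-1/2}$ and use $A_X>0$.
\end{proof}

If $c_i>0$, then $\nabla_i\varphi_i^f\in L^2$ and $-\Delta_i\varphi_i^f=f$, where the subscript refers to $y_i$.
By density, $\la|p_i|^{-1}d,|p_i|^{-1}f\ra=\int\overline d\,\varphi_i^f$ whenever $\la Y\ra d\in L^2$.
Lemma~\ref{lem:decay} shows that the integrals in
\begin{multline*}
    B_X(f,g):=\sum_{i=1}^NZ(x_i)\int\Bigl\{\Bigl(\frac1{|y_i|}+\frac{2\pi}3\rho(x_i)|y_i|^3\Bigr)\overline fg\\
    +c_i|y_i|\Bigl(\overline f\varphi_i^g+\overline{\varphi_i^f}g\Bigr)\Bigr\}\,dY
\end{multline*}
converge absolutely and define a continuous form on $D(\fh_X)$.
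We have $b(X)=B_X[u_X]$.

Choose $r>0$ so small that the closed balls $\overline B(X,2r)$, $X\in\cM_*$, are disjoint, and that the following hold for each $X\in\cM_*$:
\[
\begin{cases}
    |x_i-x_j|>4r\quad\text{for }i\ne j,\\
    B(x_i,3r)\setminus\{x_i\}\text{ contains no nucleus},\\
    U(X+Y)-U_*\ge c|Y|^2\quad\text{for }|Y|\le2r,\text{ with }c>0.
\end{cases}
\]
Fix $\vartheta\in C_c^\infty(B(0,2r);[0,1])$ with $\vartheta=1$ on $B(0,r)$, and let $\vartheta_h(Y):=\vartheta(hY)$.

\begin{lem}\label{lem:sign}
If some $x_i$ is a nucleus, then $b(X)>0$.
\end{lem}

\begin{proof}
It suffices to show that $\int|y_i|u_X\varphi\ge0$, where $\varphi=\varphi_i^{u_X}$ and $c_i>0$.
Apply Lieb's inequality \eqref{eq:lieb} in the variable $y_i$ to $\vartheta_h\varphi$, and integrate by parts:
\begin{align*}
    0&\le\int|y_i|\vartheta_h\varphi\,\bigl(-\Delta_i(\vartheta_h\varphi)\bigr)\\
    &=\int|y_i|\vartheta_h^2\varphi u_X+\int\varphi^2\,\nabla_i(|y_i|\vartheta_h)\cdot\nabla_i\vartheta_h.
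\end{align*}
The last integral is bounded by $C\int_{|Y|\ge r/h}\la Y\ra^{-1}\varphi^2$, which tends to $0$ with $h$.
\end{proof}

\subsection{Quasimodes}
For $X\in\cM_*$, $\sigma\in S_X$ and $f\in L^2(\R^{3N})$, set
\[
    (I_X^\sigma f)(Y):=(\vartheta_hf)(Y-X/h)\,\sigma.
\]

\begin{lem}\label{lem:quasi}
Let $X,X'\in\cM_*$, $\sigma\in S_X$ and $\tau\in S_{X'}$.
Let $f\in D(\fh_X)$ and $g\in D(\fh_{X'})$ be even.
Then the following hold as $h\to0$.
\begin{enumerate}
\item[{\rm(i)}] Uniformly in $\Phi\in H^1$,
\[
    \cH_h(I_X^\sigma f,\Phi)=\la I_X^\sigma\fh_Xf,\Phi\ra+o(h^{1/2})\|\Phi\|_h.
\]
\item[{\rm(ii)}] If $X'\ne X$, then $\cH_h(I_X^\sigma f,I_{X'}^\tau g)=o(h)$.
\item[{\rm(iii)}] If $X'=X$, then $\la I_X^\sigma f,I_X^\tau g\ra=\la\sigma,\tau\ra\la f,g\ra+o(h)$ and
\[
    \cH_h(I_X^\sigma f,I_X^\tau g)=\la\sigma,\tau\ra\bigl(q_X(f,g)-hB_X(f,g)\bigr)+o(h).
\]
\end{enumerate}
\end{lem}

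\begin{proof}
Translate $Y$ so that $X/h$ is the origin.
By the choice of $r$,
\begin{equation}\label{eq:confinement}
    \||Y|\vartheta_h\Phi\|\le C\|\Phi\|_h.
\end{equation}
By Lemma~\ref{lem:regularity}, on $\{|Y|\le2r/h\}$,
\begin{equation}\label{eq:taylor}
    \bigl|U_h-\tfrac12Y\cdot A_XY\bigr|\le Ch|Y|^3,\qquad
    |\phi_a(x_i+hy_i)-\phi_a(x_i)|\le Ch|Y|.
\end{equation}
We will bound the errors by
\[
    \ep_h:=h\Bigl\|\Bigl(|Y|^2|f|+\sum_i|\varphi_i^f|\Bigr)\mathbf 1_{\{|Y|\le2r/h\}}\Bigr\|.
\]
We have
\[
    \frac{\ep_h^2}h\le C\int_{|Y|\le2r/h}h\la Y\ra\Bigl(\la Y\ra^3|f|^2+\sum_i\la Y\ra^{-1}|\varphi_i^f|^2\Bigr)\,dY.
\]
So $\ep_h=o(h^{1/2})$, by Lemma~\ref{lem:decay} and dominated convergence.

For fixed $a$ and $i$, put $\alpha:=\phi_a(x_i+hy_i)^*$ and $\alpha_0:=\phi_a(x_i)^*$, acting on the $i$th spin.
Note that
\begin{equation}\label{eq:spin}
    4\pi\sum_a\alpha_0^*\alpha_0\sigma=c_i\sigma.
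\end{equation}
In particular, $\alpha_0\sigma=0$ if $c_i=0$.
Thus $\psi^f:=\varphi_i^f\alpha_0\sigma$ satisfies $-\Delta_i\psi^f=f\alpha_0\sigma$ in all cases, and
\begin{equation}\label{eq:splitting}
    \vartheta_hf\alpha\sigma=-\Delta_i(\vartheta_h\psi^f)+\eta^f,
\end{equation}
where
\[
    \eta^f:=\vartheta_hf(\alpha-\alpha_0)\sigma+2\Div_i(\psi^f\nabla_i\vartheta_h)-\psi^f\Delta_i\vartheta_h.
\]
We apply \eqref{eq:hardy} to the first and third terms of $\eta^f$, using \eqref{eq:taylor} and $|Y||\Delta_i\vartheta_h|\le Ch$.
For the second term we use that $|p_i|^{-1}\Div_i$ is bounded.
This gives
\begin{equation}\label{eq:eta}
    \||p_i|^{-1}\eta^f\|\le C\ep_h.
\end{equation}

We prove (i).
Since $\||p_i|^{-1}\alpha\Phi\|\le\|\Phi\|_h$, it follows from \eqref{eq:splitting} and \eqref{eq:eta}, and then from \eqref{eq:confinement} and \eqref{eq:taylor}, that
\begin{align*}
    \bigl\la|p_i|^{-1}\vartheta_hf\alpha\sigma,|p_i|^{-1}\alpha\Phi\bigr\ra
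    &=\la\vartheta_h\psi^f,\alpha\Phi\ra+O(\ep_h)\|\Phi\|_h\\
    &=\la\vartheta_h\psi^f,\alpha_0\Phi\ra+O(\ep_h)\|\Phi\|_h.
\end{align*}
Summing over $a$ and using \eqref{eq:spin}, we obtain
\[
    \cK_i(I_X^\sigma f,\Phi)=\la c_i\vartheta_h\varphi_i^f\sigma,\Phi\ra+O(\ep_h)\|\Phi\|_h.
\]
By \eqref{eq:confinement} and \eqref{eq:taylor}, replacing $U_h$ by $\frac12Y\cdot A_XY$ also produces an error $O(\ep_h)\|\Phi\|_h$.
Finally, $\|T(\vartheta_hf)-\vartheta_hTf\|=O(h)$.
Now (i) follows from \eqref{eq:local-equation} and \eqref{eq:H-Q}.

For (ii), the two functions have disjoint supports, so the local terms of \eqref{eq:rescaled} vanish.
In $\cK_i$, insert \eqref{eq:splitting} and its counterpart for $g$ at $X'$.
Whenever $|p_i|^{-2}$ meets one of the Laplacians, we get the inner product of two functions with disjoint supports.
What remains is $\la|p_i|^{-1}\eta^f,|p_i|^{-1}\eta^g\ra$, which is $o(h)$ by \eqref{eq:eta}.

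It remains to prove (iii).
By Lemma~\ref{lem:decay}, $f,g\in H^2$, and $(1-\vartheta_h)f$ and $(1-\vartheta_h)g$ are $O(h^{3/2})$ in $L^2$.
Hence
\begin{equation}\label{eq:kinetic}
    \la\vartheta_hf,\vartheta_hg\ra=\la f,g\ra+o(h),\qquad
    T(\vartheta_hf,\vartheta_hg)=T(f,g)+o(h).
\end{equation}
On the support of $\vartheta_h$,
\begin{equation}\label{eq:nuclear}
    h^2v(x_i+hy_i)=-h\frac{Z(x_i)}{|y_i|}+O(h^2).
\end{equation}
By Lemma~\ref{lem:regularity}, there is a homogeneous cubic polynomial $\Pi$ such that, pointwise,
\[
    \frac1h\Bigl(\vartheta_h^2U_h-\frac12Y\cdot A_XY\Bigr)\longrightarrow
    \Pi(Y)-\frac{2\pi}3\sum_iZ(x_i)\rho(x_i)|y_i|^3.
\]
The left-hand side is bounded by $C|Y|^3$, so we may integrate against $\overline fg$ and pass to the limit.
The polynomial $\Pi$ is odd and contributes nothing.
This accounts for the first two terms of $B_X$.

For the exchange term, let $d^f:=\vartheta_hf\alpha\sigma-f\alpha_0\sigma$, and define $d^g$ and $\psi^g$ with $\tau$ in place of $\sigma$.
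We have $|d^f|\le C\min\{h|Y|,1\}|f|$, so \eqref{eq:hardy} gives
\[
    \||p_i|^{-1}d^f\|^2\le Ch\int|Y|^3\min\{h|Y|,1\}|f|^2\,dY=o(h).
\]
The same holds for $d^g$.
Therefore
\begin{multline*}
    \bigl\la|p_i|^{-1}\vartheta_hf\alpha\sigma,|p_i|^{-1}\vartheta_hg\alpha\tau\bigr\ra
    =\bigl\la|p_i|^{-1}f\alpha_0\sigma,|p_i|^{-1}g\alpha_0\tau\bigr\ra\\
    +\int\bigl((d^f)^*\psi^g+(\psi^f)^*d^g\bigr)\,dY+o(h).
\end{multline*}
By Lemma~\ref{lem:regularity}, $d^f/h$ converges pointwise to $-Z(x_i)|y_i|f\alpha_0\sigma$ plus an odd function.
It is dominated by $C|Y||f|$, and $|Y||f||\psi^g|$ is integrable by Lemma~\ref{lem:decay}.
The odd part contributes nothing, because $\psi^g$ is even.
The term with $d^g$ is treated in the same way.
Summing over $a$ with \eqref{eq:spin} gives the last term of $B_X$.
\end{proof}

Let $\mathcal V_h$ be the span of the functions $I_X^\sigma u_X$, where $X\in\cM_*$ and $\sigma\in S_X$.

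\begin{lem}\label{lem:gap}
There is $c>0$ such that, for all small $h$ and all $\Phi\in H^1$ orthogonal to $\mathcal V_h$ in $L^2$,
\[
    \cH_h[\Phi]-\kappa_*\|\Phi\|^2\ge c\|\Phi\|_h^2.
\]
\end{lem}

\begin{proof}
By \eqref{eq:H-Q}, it is enough to prove $Q_h[\Phi]\ge(\kappa_*+c')\|\Phi\|^2$ for some $c'>0$.
If this fails, there are normalized $\Phi_h\perp\mathcal V_h$ with $\limsup Q_h[\Phi_h]\le\kappa_*$ along a sequence $h\to0$.
For $X\in\cM_*$, the functions $\vartheta_h\Phi_h(X/h+\cdot)$ are bounded in $\Sigma$ by \eqref{eq:confinement}.
Along a subsequence they converge to some $\Phi_X$, weakly in $\Sigma$ and strongly in $L^2$.
We have $\Phi_X\perp u_X\otimes S_X$.
Corollary~\ref{cor:concentration} gives
\begin{equation}\label{eq:profiles}
    \Bigl\|\Phi_h-\sum_{X\in\cM_*}\Phi_X(\cdot-X/h)\Bigr\|\longrightarrow0,
    \qquad\sum_{X\in\cM_*}\|\Phi_X\|^2=1.
\end{equation}

For fixed $L$, the operators $\cK_i^L\le\cK_i$ are bounded uniformly in $h$.
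Translation by $(X-X')/h$ tends weakly to $0$ when $X\ne X'$.
Thus \eqref{eq:profiles} implies
\[
    \cK_i^L[\Phi_h]\longrightarrow4\pi\sum_{X\in\cM_*}\la\Phi_X,\Gamma(x_i)G_L(p_i)\Phi_X\ra.
\]
For $T+U_h$, we use weak lower semicontinuity on the disjoint balls $B(X/h,R)$.
Letting $R,L\to\infty$, we arrive at
\[
    \kappa_*\ge\sum_{X\in\cM_*}\Bigl(q_X[\Phi_X]
    +4\pi\sum_i\bigl\|\bigl(\Gamma(x_i)-n(x_i)\bigr)^{1/2}|p_i|^{-1}\Phi_X\bigr\|^2\Bigr).
\]
Since $q_X[\Phi_X]\ge\kappa_*\|\Phi_X\|^2$ and $\kappa_*$ is a simple eigenvalue of $\fh_X$, this forces $\Phi_X\in u_X\otimes S_X$.
Then every $\Phi_X$ vanishes, contrary to \eqref{eq:profiles}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:third}}

\begin{proof}[Proof of Theorem {\rm\ref{thm:third}}]
The assertions about $b(X)$ follow from Lemmas~\ref{lem:decay} and~\ref{lem:sign}.
Put $\mathcal D:=\cH_h-\kappa_*$, and let $\Psi$ be the rescaled ground state.
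Decompose
\[
    \Psi=\Psi^0+\Phi,\qquad\Psi^0=\sum_{X\in\cM_*}I_X^{\sigma_X}u_X,\qquad\Phi\perp\mathcal V_h.
\]
The vectors $\sigma_X\in S_X$ depend on $h$, and $\sum_X|\sigma_X|^2+\|\Phi\|^2=1+o(1)$.
By linearity, the errors in Lemma~\ref{lem:quasi} are uniform for bounded spin vectors.
Lemmas~\ref{lem:quasi} and~\ref{lem:gap} give
\[
    e_h-\kappa_*=\mathcal D[\Psi]
    \ge-h\sum_Xb(X)|\sigma_X|^2-o(h)-o(h^{1/2})\|\Phi\|_h+c\|\Phi\|_h^2.
\]
On the other hand, Lemmas~\ref{lem:antisym} and~\ref{lem:quasi}(iii), applied to $I_X^\sigma u_X$ with $b(X)=b_*$, give $e_h-\kappa_*\le-hb_*+o(h)$.
Since $0\le b\le b_*$, the two inequalities imply
\begin{equation}\label{eq:energy}
    e_h=\kappa_*-hb_*+o(h),\qquad\|\Phi\|_h=o(h^{1/2}),
\end{equation}
and
\begin{equation}\label{eq:weights}
    \sum_X|\sigma_X|^2\longrightarrow1,\qquad\sum_Xb(X)|\sigma_X|^2\longrightarrow b_*.
\end{equation}
This proves the expansion of $E_\lam$.

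Concavity in $\lam$ is not enough to differentiate the third term, so we compute $W_\lam$ directly.
Let $a(X):=\sum_iZ(x_i)\int|y_i|^{-1}u_X^2\,dY$.
By \eqref{eq:rescaled}, \eqref{eq:H-Q}, \eqref{eq:nuclear} and \eqref{eq:energy},
\begin{equation}\label{eq:W-T}
\begin{aligned}
    \lam^{1/2}(W_\lam-U_*)&=Q_h[\Psi]-T[\Psi]\\
    &=e_h+h\sum_Xa(X)|\sigma_X|^2-T[\Psi]+o(h).
\end{aligned}
\end{equation}
It remains to find $T[\Psi]$ up to $o(h)$.

By scaling, for $t$ near $1$ the operator $\fh_X+(t-1)T$ has lowest eigenvalue $\sqrt t\,\kappa_*$, with ground state
\[
    u_{X,t}(Y):=t^{-3N/8}u_X(t^{-1/4}Y).
\]
By Lemma~\ref{lem:decay}, $T$ is $\fh_X$-bounded.
The perturbation theory of a simple isolated eigenvalue \cite[Chapter~VII]{Kato-book} then shows that $t\mapsto u_{X,t}$ is differentiable in $D(\fh_X)$.
Its derivative $\dot u_X$ at $t=1$ is real, even and orthogonal to $u_X$, and
\begin{equation}\label{eq:udot}
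    (\fh_X-\kappa_*)\dot u_X=-\bigl(T-\tfrac12\kappa_*\bigr)u_X.
\end{equation}
In particular, $T[u_X]=\kappa_*/2$.
By homogeneity, $B_X[u_{X,t}]=a(X)t^{-1/4}+(b(X)-a(X))t^{3/4}$, so that
\begin{equation}\label{eq:Bdot}
    2B_X(\dot u_X,u_X)=\tfrac34b(X)-a(X).
\end{equation}

Set $\dot\Psi:=\sum_XI_X^{\sigma_X}\dot u_X$.
We use \eqref{eq:kinetic} and \eqref{eq:energy}, and then \eqref{eq:udot} and Lemma~\ref{lem:quasi}(i), to get
\begin{align*}
    T[\Psi]-\tfrac12\kappa_*
    &=2\re\bigl\la\bigl(T-\tfrac12\kappa_*\bigr)\Psi^0,\Phi\bigr\ra+o(h)\\
    &=-2\re\mathcal D(\dot\Psi,\Phi)+o(h).
\end{align*}
Since $\cH_h$ commutes with permutations, $\cH_h\Psi=e_h\Psi$ holds in the full space.
Hence $\mathcal D(\dot\Psi,\Psi)=(e_h-\kappa_*)\la\dot\Psi,\Psi\ra=o(h)$.
Lemma~\ref{lem:quasi}(iii) now gives
\[
    \mathcal D(\dot\Psi,\Phi)=-\mathcal D(\dot\Psi,\Psi^0)+o(h)
    =h\sum_XB_X(\dot u_X,u_X)|\sigma_X|^2+o(h).
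\]
By \eqref{eq:Bdot} and \eqref{eq:weights},
\[
    T[\Psi]=\tfrac12\kappa_*+h\sum_Xa(X)|\sigma_X|^2-\tfrac34hb_*+o(h).
\]
Substituting this and \eqref{eq:energy} in \eqref{eq:W-T}, we conclude that
\[
    \lam^{1/2}(W_\lam-U_*)=\tfrac12\kappa_*-\tfrac14hb_*+o(h).\qedhere
\]
\end{proof}

\section{Concentration of the ground states}\label{sec:measure}

\begin{proof}[Proof of Theorem {\rm\ref{thm:measure}}]
By Theorem~\ref{thm:main} and \eqref{eq:H-Q}, the rescaled ground states satisfy $Q_h[\Psi]\to\kappa_*$.
The first assertion is therefore a case of Corollary~\ref{cor:concentration}.

Assume \eqref{eq:nondeg}.
By \eqref{eq:energy}, the mass of $|\Psi_\lam|^2$ in $B(X,2r)$ is $|\sigma_X|^2+o(1)$ for each $X\in\cM_*$.
By \eqref{eq:weights}, this tends to $0$ whenever $b(X)<b_*$.
\end{proof}

\begin{rem}
We close with two questions that are not answered here.
\begin{enumerate}[(i)]
\item What is $W_{3/4}$ when the selected wells form orbits of a continuous symmetry group, as they do for atoms with radial density?
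In that case, $q_X$ is invariant under translations along $\ker A_X$, and the quasimodes of Section~\ref{sec:third} are not available.
\item What is the exact coefficient of $\lam^{-1/2}$ for the uniform electron gas?
This is asked in \cite[Section~4.1]{D22}.
Our estimates are for fixed $N$.
\end{enumerate}
\end{rem}

\appendix
\section{Some standard facts}\label{app:standard}

Hardy's inequality in $\R^3$ and its Fourier transform are
\begin{equation}\label{eq:hardy}
    \||y_i|^{-1}f\|\le2\||p_i|f\|,\qquad\||p_i|^{-1}f\|\le2\||y_i|f\|.
\end{equation}
As the square root is operator monotone, $|p_i|^{-1}\le2|y_i|$.
Hence $|p_i|^{-1/2}\la Y\ra^{-1/2}$ and its adjoint are bounded on $L^2(\R^{3N})$.
We also use Lieb's inequality \cite{Lieb}: for $\varphi\in H^2(\R^3)$ with compact support,
\begin{equation}\label{eq:lieb}
    \re\int_{\R^3}|y|\,\overline\varphi\,(-\Delta\varphi)\,dy\ge0.
\end{equation}

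The next lemma is a form of Kato's cusp condition \cite{Kato}.
The factorization in its proof is the one used in \cite{HHS}.

\begin{lem}\label{lem:regularity}
The orbitals $\phi_a$ are bounded and locally Lipschitz.
For every $x\in\R^3$, the functions
\[
    y\mapsto\phi_a(x+y)+Z(x)\phi_a(x)|y|,\qquad
    y\mapsto J(x+y)-\frac{2\pi}3Z(x)\rho(x)|y|^3
\]
are of class $C^1$ and $C^3$, respectively, near $y=0$.
\end{lem}

\begin{proof}
Since $H^2\subset L^2\cap L^\infty$, the functions $\phi_a$ and $(J-K)\phi_a$ are bounded.
Let $F(x)=-\sum_kZ_k|x-R_k|$, so that $\Delta F=2v$.
By \eqref{eq:HF}, the function $\widetilde\phi_a=e^{-F}\phi_a$ satisfies $\Delta\widetilde\phi_a+2\nabla F\cdot\nabla\widetilde\phi_a\in L^\infty_{\rm loc}$.
As $\nabla F$ is bounded, elliptic regularity gives $\widetilde\phi_a\in W^{2,6}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$.
Thus, near $y=0$, the function $\phi_a(x+y)$ is $e^{-Z(x)|y|}$ times a $C^{1,1/2}$ function.

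If $\zeta\in C^{1,1/2}$ and $z\in\R$, then $e^{-z|y|}\zeta(y)+z\zeta(0)|y|$ is $C^{1,1/2}$ near $0$.
This gives the claim on $\phi_a$.
It also shows that $\rho(x+y)+2Z(x)\rho(x)|y|$ is $C^{1,1/2}$.
Since $\Delta|y|^3=12|y|$, the Laplacian of the second function in the statement is $-4\pi$ times the latter function.
Schauder's theorem completes the proof.
\end{proof}

\begin{lem}\label{lem:wells}
The minimum $U_*$ is attained, and $\{U\le U_*+\delta\}$ is a compact subset of $\{x_i\ne x_j\text{ for }i\ne j\}$ for some $\delta>0$.
If $X\in\cM$ and $A=A_X$, then $A_{ij}$ is invertible for $i\ne j$, and
\[
    A_{ii}>0,\qquad\tr A_{ii}=4\pi\rho(x_i).
\]
\end{lem}

\begin{proof}
The function $J$ is continuous and tends to $0$ at infinity.
Let $\mathcal U_k$ be the infimum of the function defined like $U$, with the same $J$ but with $k$ points, and let $\mathcal U_0=0$.
Suppose that $1\le k\le N$, that $\mathcal U_0>\cdots>\mathcal U_{k-1}$, and that $\mathcal U_{k-1}$ is attained at $(x_1,\ldots,x_{k-1})$.
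By Newton's theorem, the mean of $\sum_{j<k}|x-x_j|^{-1}-J(x)$ over $\{|x|=R\}$ is at most
\[
    \frac1R\Bigl(k-1-\int_{|x|<R}\rho\,dx\Bigr).
\]
This is negative for large $R$, because $\int\rho=N$.
Hence $\mathcal U_k<\mathcal U_{k-1}$.
Along any sequence of $k$-point configurations tending to infinity, the lower limit of the energy is at least $\mathcal U_{k-1}$.
The energy also tends to $+\infty$ at collisions.
So the sublevel sets below $\mathcal U_{k-1}$ are compact and free of collisions, and $\mathcal U_k$ is attained.
The first assertion follows by induction.

For $i\ne j$ and $e=(x_i-x_j)/|x_i-x_j|$, the block $A_{ij}=|x_i-x_j|^{-3}(I-3e\otimes e)$ is invertible.
Suppose that $\xi\cdot A_{ii}\xi=0$ for some $\xi\in\R^3$.
Since $A\ge0$, the vector with $\xi$ in position $i$ and zeros elsewhere lies in $\ker A$.
Then $A_{ji}\xi=0$ for $j\ne i$, and so $\xi=0$, as $N\ge2$.
Finally, $\tr A_{ii}=-\Delta J(x_i)=4\pi\rho(x_i)$.
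\end{proof}

\begin{thebibliography}{99}

\bibitem{CDS}
M.~Colombo, S.~Di Marino, and F.~Stra,
\emph{First order expansion in the semiclassical limit of the Levy--Lieb functional},
arXiv:2106.06282, 2021.

\bibitem{CLY}
J.~G.~Conlon, E.~H.~Lieb, and H.-T.~Yau,
\emph{The $N^{7/5}$ law for charged bosons},
Comm. Math. Phys. \textbf{116} (1988), 417--448.

\bibitem{DFDGV}
T.~J.~Daas, E.~Fabiano, F.~Della Sala, P.~Gori-Giorgi, and S.~Vuckovic,
\emph{Noncovalent interactions from models for the M{\o}ller--Plesset adiabatic connection},
J. Phys. Chem. Lett. \textbf{12} (2021), 4867--4875; arXiv:2104.04793.

\bibitem{D20}
T.~J.~Daas, J.~Grossi, S.~Vuckovic, Z.~H.~Musslimani, D.~P.~Kooi, M.~Seidl, K.~J.~H.~Giesbertz, and P.~Gori-Giorgi,
\emph{Large coupling-strength expansion of the M{\o}ller--Plesset adiabatic connection: From paradigmatic cases to variational expressions for the leading terms},
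J. Chem. Phys. \textbf{153} (2020), 214112; arXiv:2009.04326.

\bibitem{D24}
K.~J.~Daas, E.~Klute, M.~Seidl, and P.~Gori-Giorgi,
\emph{The M{\o}ller--Plesset adiabatic connection at large coupling strengths for open-shell systems},
arXiv:2402.01384, 2024.

\bibitem{D22}
T.~J.~Daas, D.~P.~Kooi, A.~J.~A.~F.~Grooteman, M.~Seidl, and P.~Gori-Giorgi,
\emph{Gradient expansions for the large-coupling strength limit of the M{\o}ller--Plesset adiabatic connection},
J. Chem. Theory Comput. \textbf{18} (2022), 1584--1594; arXiv:2111.13146.

\bibitem{GVS}
P.~Gori-Giorgi, G.~Vignale, and M.~Seidl,
\emph{Electronic zero-point oscillations in the strong-interaction limit of density functional theory},
J. Chem. Theory Comput. \textbf{5} (2009), 743--753.

\bibitem{HS}
B.~Helffer and J.~Sj\"ostrand,
\emph{Multiple wells in the semi-classical limit I},
Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

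\bibitem{HHS}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and T.~{\O}stergaard S{\o}rensen,
\emph{Electron wavefunctions and densities for atoms},
Ann. Henri Poincar\'e \textbf{2} (2001), 77--100.

\bibitem{Kato}
T.~Kato,
\emph{On the eigenfunctions of many-particle systems in quantum mechanics},
Comm. Pure Appl. Math. \textbf{10} (1957), 151--177.

\bibitem{Kato-book}
T.~Kato,
\emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem{Lieb}
E.~H.~Lieb,
\emph{Bound on the maximum negative ionization of atoms and molecules},
Phys. Rev. A \textbf{29} (1984), 3018--3028.

\bibitem{LS}
E.~H.~Lieb and B.~Simon,
\emph{The Hartree--Fock theory for Coulomb systems},
Comm. Math. Phys. \textbf{53} (1977), 185--194.

\bibitem{Melin}
A.~Melin,
\emph{Lower bounds for pseudo-differential operators},
Ark. Mat. \textbf{9} (1971), 117--140.

\bibitem{MP}
C.~M{\o}ller and M.~S.~Plesset,
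\emph{Note on an approximation treatment for many-electron systems},
Phys. Rev. \textbf{46} (1934), 618--622.

\bibitem{SGVFG}
M.~Seidl, S.~Giarrusso, S.~Vuckovic, E.~Fabiano, and P.~Gori-Giorgi,
\emph{Communication: Strong-interaction limit of an adiabatic connection in Hartree--Fock theory},
J. Chem. Phys. \textbf{149} (2018), 241101; arXiv:1810.11249.

\bibitem{Simon}
B.~Simon,
\emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions},
Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\end{thebibliography}
\end{document}
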